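\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\crv}{\operatorname{K}}
\newcommand{\prk}{\operatorname{pure\,rank}}

\title{\normalsize\bf THE FREENESS OF AN $N$-TUPLE WITH\\ MAXIMAL CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

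\begin{quote}
A short proof is given of the theorem of Kribs and Popescu that a pure row
contraction of finite pure rank is free exactly when its curvature invariant
equals its pure rank. Maximal curvature forces the orbit of the defect vectors
to consist of unit vectors, and purity then makes this orbit an orthonormal
basis. No dilation theory, invariant subspace theory or characteristic function
is needed.
\end{quote}

\vskip 1truecm

The {\it curvature invariant} originated in Arveson's work on commuting
operators \cite{Arv}. Its counterpart for non-commuting $n$-tuples is due
independently to Kribs \cite{Kri} and Popescu \cite{Pop_curv}. The main theorem
about it \cite[Theorem 3.4]{Kri} says that, among pure contractions of a given
finite pure rank, only the free one has curvature equal to that rank. The purpose
of this paper is to prove this theorem from the definitions.

Earlier treatments compare the $n$-tuple with a model. Kribs dilates it to a
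multiple of the left creation operators, decomposes the complementary invariant
subspace by the non-commutative Beurling theorem, and shows that each cyclic
summand uses up a positive amount of curvature. Popescu works with the Poisson
kernel, and in \cite{Pop_ball} he obtains the theorem, in the wider setting of
polyballs, from an index formula involving the characteristic function. The
extension to completely positive maps by Muhly and Solel \cite{MS} is also framed
in terms of dilations. The proof below takes place in the original Hilbert space.
It writes down the basis on which the $n$-tuple acts freely, and the deepest fact
it uses is the diagonalization of a positive matrix.

The first section fixes notation and records a telescoping identity. In the
second section the curvature invariant is shown to exist and to be an infimum of
averages. The theorem is proved in the third section. The last section, which is
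not needed for the theorem, extracts from the same argument a sharp estimate and
a version without purity.

\begin{note}
The ingredients are known, and the contribution here is to combine them so that
the model can be discarded. Lemma~\ref{inf} is the case of a single ball in
\cite[Section 1]{Pop_ball}. The idea that a loss at one word is inherited by a
fixed proportion of the longer words is present in \cite[Lemma 3.3]{Kri}.
Identity (\ref{parseval}) expresses the fact that the Poisson kernel of a pure
contraction is an isometry \cite{Pop_poisson}; for a single operator it is familiar
in the theory of dynamical frames (see \cite{ACNP}). That a Parseval frame of unit
vectors is an orthonormal basis is a standard observation
\cite[Section 3.2]{Dau}. The linear independence of the orbit used below was
studied by Das, Sarkar and Sarkar \cite{DSS}. Everything that is needed is proved
here.
\end{note}

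%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%

Fix an integer $n\geq 2$. A {\it contraction} is an $n$-tuple
$A=(A_1,\ldots,A_n)$ of operators on a Hilbert space $\H$ with
$\sum_i A_iA_i^*\leq I$. In particular $\|A_i\|\leq 1$ for each $i$. Put
\[
\Phi(X)=\sum_{i=1}^n A_iXA_i^* \qquad\text{and}\qquad D=I-\Phi(I).
\]
Let $\F_n$ be the set of words in the letters $1,\ldots,n$, including the empty
word $e$. For $w=i_1\cdots i_k$ write $|w|=k$ and $A_w=A_{i_1}\cdots A_{i_k}$,
with $A_e=I$.

For a positive integer $\beta$, let $\H_n^{(\beta)}$ be the Hilbert space with
orthonormal basis $\{\xi_{w,j}: w\in\F_n,\ 1\leq j\leq\beta\}$. The $n$-tuple
$L^{(\beta)}$ consists of the isometries
$L_i^{(\beta)}\xi_{w,j}=\xi_{iw,j}$. Its operator $D$ is the projection onto the
span of the vectors $\xi_{e,j}$.

\begin{defn}
A contraction $A$ is {\bf pure} if $\Phi^k(I)\to 0$ strongly, and it is
{\bf free} if it is unitarily equivalent to some $L^{(\beta)}$. Its
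{\bf pure rank} is $\prk(A)=\rk D$.
\end{defn}

The pure rank can equivalently be defined through a dilation, as it is in
\cite{Kri}; see Remark~\ref{rank}. From now on $\alpha=\prk(A)$ is finite.
Write $xx^*$ for the operator $h\mapsto (h,x)x$, whose trace is $\|x\|^2$.
Since $0\leq D\leq I$, diagonalizing $D$ gives
\[
D=\sum_{j=1}^{\alpha}x_jx_j^*, \qquad \|x_j\|\leq 1,
\]
where the $x_j$ are orthogonal eigenvectors and the numbers $\|x_j\|^2$ are the
non-zero eigenvalues. The family
\[
x_{w,j}:=A_wx_j \qquad (w\in\F_n,\ 1\leq j\leq\alpha)
\]
will be called the {\bf defect orbit} of $A$. It lies in the closed unit ball of
$\H$, and $A_ix_{w,j}=x_{iw,j}$. Telescoping gives
\begin{equation}\label{tele}
I-\Phi^k(I)=\sum_{l=0}^{k-1}\Phi^l(D)
=\sum_{|w|<k}\ \sum_{j=1}^{\alpha}x_{w,j}\,x_{w,j}^*.
\end{equation}

%%%%%%%%%%%%%
\section{The Curvature as an Infimum}
%%%%%%%%%%%%%

\begin{defn}
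The {\bf curvature invariant} of $A$ is
\[
\crv(A)=(n-1)\lim_{k\to\infty}\frac{\tr(I-\Phi^k(I))}{n^k}.
\]
\end{defn}

\begin{lem}\label{inf}
This limit exists, and
\[
\crv(A)=\inf_{k\geq 0}m_k, \qquad\text{where}\qquad
m_k=\frac{1}{n^k}\sum_{|w|=k}\ \sum_{j=1}^{\alpha}\|x_{w,j}\|^2 .
\]
\end{lem}

\Prf
Summing the inequalities $\|x_{iw,j}\|^2\leq\|x_{w,j}\|^2$ over all $i$, all $j$
and all words $w$ of length $k$ gives $m_{k+1}\leq m_k$. So $m_k$ decreases to its
infimum $m$. Taking traces in (\ref{tele}) yields
\[
(n-1)\frac{\tr(I-\Phi^k(I))}{n^k}=\sum_{l=1}^{k}\frac{n-1}{n^l}\,m_{k-l}.
\]
Since $\sum_{l\geq1}(n-1)n^{-l}=1$, the right side tends to $m$ by dominated
convergence.
\bx

%%%%%%%%%%%%%
\section{Recognition of Free Contractions}
%%%%%%%%%%%%%

\begin{thm}\label{main}
Let $A$ be a pure contraction on $\H\neq\{0\}$ whose pure rank $\alpha$ is finite.
The following conditions are equivalent:
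\begin{itemize}
\item[$(i)$] $\crv(A)=\alpha$;
\item[$(ii)$] every $x_{w,j}$ is a unit vector;
\item[$(iii)$] $A$ is free.
\end{itemize}
\end{thm}

\Prf
$(i)\Leftrightarrow(ii)$. The sum defining $m_k$ has $\alpha n^k$ terms, each at
most $1$. So $m_k\leq\alpha$, with equality exactly when all these terms equal
$1$. Now apply Lemma~\ref{inf}.

$(ii)\Rightarrow(iii)$. Since $A$ is pure, letting $k\to\infty$ in (\ref{tele})
gives
\begin{equation}\label{parseval}
\|h\|^2=\sum_{w,j}|(h,x_{w,j})|^2 \qquad\text{for all } h\in\H.
\end{equation}
Take $h$ to be a member of the defect orbit. The left side is $1$, and so is the
term on the right contributed by $h$ itself. Hence every other term vanishes, and
the orbit is an orthonormal family. By (\ref{parseval}) again, no non-zero vector
is orthogonal to the whole orbit, so it is an orthonormal basis of $\H$. In
particular $\alpha\geq1$. Since $A_ix_{w,j}=x_{iw,j}$, the unitary
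$\xi_{w,j}\mapsto x_{w,j}$ carries $L^{(\alpha)}$ to $A$.

$(iii)\Rightarrow(ii)$. If $A$ is free, then $D$ is a projection, so the $x_j$ are
unit vectors. Also each $A_w$ is an isometry.
\bx

\begin{rem}\label{rank}
In \cite{Kri} the pure rank is defined as the rank of the projection
$P=I-\sum_iS_iS_i^*$, where $S$ is the minimal isometric dilation of $A$. This
means that the $S_i$ are isometries with orthogonal ranges on a space
$\K\supseteq\H$, that $S_i^*|_\H=A_i^*$, and that the subspaces $S_w\H$ span a
dense subspace of $\K$. The two definitions agree. Indeed $PS_i=0$ for each $i$,
so $T=P|_\H$ has dense range in $P\K$. Moreover
$\|Th\|^2=\|h\|^2-\sum_i\|A_i^*h\|^2$, so $T^*T=D$. Hence $\rk P=\rk T=\rk D$.
\end{rem}

%%%%%%%%%%%%%
\section{Stability and an Example}
%%%%%%%%%%%%%

In this section $A$ has finite pure rank $\alpha$ but need not be pure. The
argument above shows that the defect orbit is close to orthonormal at short words
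whenever the curvature is close to $\alpha$.

\begin{cor}\label{estimate}
Let $\delta=\alpha-\crv(A)$. For every member $y=x_{v,i}$ of the defect orbit,
\[
\sum_{(w,j)\neq(v,i)}|(y,x_{w,j})|^2\ \leq\ 1-\|y\|^2\ \leq\ n^{|v|}\delta .
\]
\end{cor}

\Prf
By (\ref{tele}) and $\Phi^k(I)\geq0$, one has
$\sum_{w,j}|(y,x_{w,j})|^2\leq\|y\|^2$. Removing the term $\|y\|^4$ leaves at most
$\|y\|^2(1-\|y\|^2)\leq 1-\|y\|^2$. Next, with $k=|v|$, Lemma~\ref{inf} gives
\[
1-\|y\|^2\leq\sum_{|w|=k}\ \sum_{j=1}^\alpha\bigl(1-\|x_{w,j}\|^2\bigr)
=n^k(\alpha-m_k)\leq n^k\delta ,
\]
as required.
\bx

Recall that $B$ is a {\it Cuntz} contraction if $\sum_iB_iB_i^*=I$.

\begin{cor}
Suppose $\alpha\geq1$. Then $\crv(A)=\alpha$ if and only if $A$ is unitarily
equivalent to $L^{(\alpha)}\oplus B$, where $B$ is a Cuntz contraction on a
possibly zero space.
\end{cor}

\Prf
For such a direct sum, $D$ is a projection supported on the first summand. So the
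defect orbit consists of unit vectors, and $\crv(A)=\alpha$ by Lemma~\ref{inf}.

Conversely, let $\crv(A)=\alpha$. The defect orbit is orthonormal by
Corollary~\ref{estimate}. Its closed span $\M$ is invariant for $A$, and $A|_\M$ is
unitarily equivalent to $L^{(\alpha)}$. The projection
$P_\M=\sum_{w,j}x_{w,j}x_{w,j}^*$ satisfies $P_\M=D+\Phi(P_\M)$. Hence
$Q=I-P_\M$ satisfies
\[
Q=\Phi(Q)=\sum_{i=1}^n(A_iQ)(A_iQ)^*.
\]
It follows that each $A_iQ$ has range in $\M^\perp$. Thus $\M^\perp$ is also
invariant, and the same equation says that $A|_{\M^\perp}$ is a Cuntz contraction.
\bx

The factor $n^{|v|}$ in Corollary~\ref{estimate} cannot be reduced, as is shown by
contractions of a type considered in \cite[Section 3]{Kri}.

\begin{eg}
Fix a non-empty word $v$. Let $\H$ have an orthonormal basis $\{\xi_w\}$ indexed by
the words that do not end in $v$. Define $A_i\xi_w=\xi_{iw}$ if $iw\neq v$, and
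$A_i\xi_w=0$ if $iw=v$. Then $D=\xi_e\xi_e^*$, so $\alpha=1$ and one may take
$x_1=\xi_e$. The vector $x_{w,1}$ is $0$ when $w$ ends in $v$, and is $\xi_w$
otherwise. Hence $A$ is pure by (\ref{tele}), and $m_k=1-n^{-|v|}$ for
$k\geq|v|$. Therefore $\delta=n^{-|v|}$, and
$1-\|x_{v,1}\|^2=1=n^{|v|}\delta$.
\end{eg}

\bigskip
\noindent{\footnotesize 2020 {\it Mathematics Subject Classification.}
47A13, 42C15.}

\end{document}
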